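\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand\AA{\mathbb{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\NN{\mathcal{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathbb{K}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fn{\mathfrak{n}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universal torsors in homogeneous spaces]
{Universal torsors of Del Pezzo surfaces\\
in homogeneous spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $S_r$ be a smooth Del Pezzo surface of degree $9-r$, with
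  $r\in\{6,7\}$. We give a short proof of Derenthal's theorem that
  there is a family of rescalings of the generators of $\Cox(S_r)$,
  with $12$ resp.\ $18$ parameters, which embed $\Spec(\Cox(S_r))$
  into the cone over the flag variety $G_r/P_r$ of type
  $\mathbf E_r$. The main point is to let the rescaling factors
  vanish. The resulting parameter space has one irreducible chart for
  each $(-1)$-curve, and the charts of disjoint curves overlap.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

This note concerns the relation between Del Pezzo surfaces and
algebraic groups over an algebraically closed field $\KK$ of
characteristic $0$. For $4\le r\le 7$, let $S_r$ be a smooth Del Pezzo
surface of degree $9-r$, with canonical class $K_r$ and intersection
form $(\cdot,\cdot)$. The classes $\alpha\in\Pic(S_r)$ with
$(\alpha,\alpha)=-2$ and $(\alpha,K_r)=0$ form a root system $R_r$.
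Table~\ref{tab:roots} gives its type and the number $N_r$ of
$(-1)$-curves on $S_r$; see \cite{Manin}.

\begin{table}[ht]
  \centering
  \[\begin{array}{|c||c|c|c|c|}
    \hline
    r & 4 & 5 & 6 & 7 \\
    \hline\hline
    R_r & \mathbf A_4 & \mathbf D_5 & \mathbf E_6 & \mathbf E_7\\
    \hline
    N_r & 10 & 16 & 27 & 56 \\
    \hline
  \end{array}\]
  \caption{Root systems and numbers of $(-1)$-curves.}
  \label{tab:roots}
\end{table}

Batyrev conjectured that the universal torsor over $S_r$ lies in the
cone over a flag variety of type $R_r$. In degree $5$ this is due to
Salberger and to Skorobogatov \cite{Sko}, and in degree $4$ to Popov
\cite{Pop}. Derenthal \cite{Der} settled degrees $3$ and $2$ by
comparing explicit equations with the help of a computer. Serganova and
Skorobogatov \cite{SS07} gave an inductive proof based on
representation theory, and they described the family of all such
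embeddings in \cite[Lemma~2.2]{SS10}. For variants of their method,
which reach degree $1$, see \cite{SS11} and Zhgoon \cite{Zhg}.

\medskip

Let $G_r$ be the simply connected group with root system $R_r$, and let
$\varrho_r$ be its minuscule representation whose weights are the
classes of the $(-1)$-curves (see Section~\ref{sec:homogeneous}). A
basis of weight vectors $v_F$, indexed by the $(-1)$-curves $F$,
identifies the space of $\varrho_r$ with $\AA^{N_r}$. The closed orbit
of $G_r$ in $\PP^{N_r-1}$ is a flag variety $G_r/P_r$, and we write
$H_r\subset\AA^{N_r}$ for the affine cone over it.

For each $(-1)$-curve $F$, choose a non-zero section $\xi_F$ of
$\OO(F)$. These sections generate the Cox ring of $S_r$
\cite[Theorem~3.2]{BP}, so they realize
\[\AA(S_r):=\Spec(\Cox(S_r))\]
as a closed subvariety of the same space $\AA^{N_r}$. It contains the
universal torsor as an open subset.

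We write $cx$ for the coordinatewise product of two vectors. A
\emph{rescaling} is an automorphism $x\mapsto cx$ of $\AA^{N_r}$ with
$c\in(\KK^*)^{N_r}$. As in \cite{Der}, it is called \emph{good} if it
embeds $\AA(S_r)$ into $H_r$. Other choices of the $v_F$ and $\xi_F$
only translate the set of good rescalings inside $(\KK^*)^{N_r}$.

We prove \cite[Theorem~1]{Der} in the following precise form.

\begin{theorem}\label{thm:main}
  Let $r\in\{6,7\}$, and let $S_r$ be any smooth Del Pezzo surface of
  degree $9-r$. The good rescalings form a non-empty irreducible
  variety of dimension $N_{r-2}+2$.

  More precisely, let $E_1,E_2$ be disjoint $(-1)$-curves. The factors
  $c_{E_1}$, $c_{E_2}$ and $c_F$, for the $N_{r-2}$ curves $F$ disjoint
  from $E_1$ and $E_2$, identify this variety with a dense open subset
  of $\AA^{N_{r-2}+2}$.
\end{theorem}

The proof studies the set $Z$ of all $c\in\AA^{N_r}$ with
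$c\,\AA(S_r)\subset H_r$, where zero entries are allowed. On the open
subset $Z_E$ where a single factor $c_E$ is non-zero, the conditions on
$c$ are easy to solve, and we find $Z_E\cong\KK^*\times H_{r-1}$. These
irreducible charts overlap for disjoint curves. Hence they all have the
same closure, and their intersection, which is the set of good
rescalings, is dense in it.

\begin{remark}\label{rem:credit}
  The closest earlier work is \cite{SS07,SS10}. From there we take the
  exponential description of $H_r$, Lemma~\ref{lem:small}, and the idea
  of rescaling so that the fibre over the blown-up point lands in
  $H_{r-1}$. The restriction to an open set where $H_r$ is a graph, and
  the choice of parameters in Theorem~\ref{thm:main}, are from
  \cite{Der}. Our charts $Z_E$ are analogous to the charts of
  $\AA(S_r)$ in \cite[Proposition~4.4]{BP}.

  The proof is simpler in two respects. First, Serganova and
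  Skorobogatov start from an embedded torsor over $S_{r-1}$. They
  identify a quotient of an open subset of $H_r$ with a blow-up along
  $H_{r-1}$, determine the scheme-theoretic intersection of the
  rescaled torsor with the centre, and check stability of the proper
  transform. We replace these steps, and the induction, by a
  divisibility statement in $\Cox(S_r)$. Second, the earlier proofs must
  show that certain quadratic and cubic expressions are not identically
  zero (\cite[Sections~5 and~6]{Der}, \cite[Section~6]{SS07}). Here this
  is a formal consequence of the overlapping of the charts, an argument
  which we have not seen elsewhere.

  We need neither the relations of $\Cox(S_r)$ nor the coefficients of
  any equation of $H_r$. Apart from the generators of $\Cox(S_r)$, which
  enter the statement of the theorem, we use only standard facts on
  $(-1)$-curves and minuscule weights, and the Bruhat decomposition.
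\end{remark}

Section~\ref{sec:cox} gives a test for a section to vanish along a
$(-1)$-curve, and Section~\ref{sec:homogeneous} describes $H_r$ where
one coordinate is non-zero. In Section~\ref{sec:rescalings}, we combine
the two to determine $Z_E$. Section~\ref{sec:degrees} completes the
proof of Theorem~\ref{thm:main}, in both degrees at once.

\section{Cox rings of Del Pezzo surfaces}\label{sec:cox}

In this section and the next, let $r\in\{5,6,7\}$, and fix a
$(-1)$-curve $E$ on $S_r$. We denote by $\NN(E)_k$ the set of
$(-1)$-curves $F$ with $(E,F)=k$. Every $F\ne E$ lies in $\NN(E)_0$,
$\NN(E)_1$ or $\NN(E)_2$, and the last set is empty unless $r=7$.

Let $\pi:S_r\to S_{r-1}$ be the contraction of $E$. Pull-back identifies
$\Pic(S_{r-1})$ with $E^\perp$, the root system $R_{r-1}$ with
$R_r\cap E^\perp$, and the set of $(-1)$-curves on the Del Pezzo surface
$S_{r-1}$ with $\NN(E)_0$ (see \cite{Manin} or \cite[Section~2]{BP}).

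For a tuple $x=(x_F)$ indexed by all $(-1)$-curves, let
\[x^0:=(x_F)_{F\in\NN(E)_0}.\]
We grade polynomials by $\Pic(S_r)$, giving degree $F$ to the variable
with index $F$. If $q$ is a polynomial in the variables indexed by
$\NN(E)_0$ which is homogeneous of degree $D$, then
$q(\xi^0)\in\Cox(S_r)$ is a section of $\OO(D)$.

\begin{lemma}\label{lem:vanishing}
  There is a point $a\in(\KK^*)^{\NN(E)_0}$ such that the following
  holds for every such homogeneous polynomial $q$.
  \begin{enumerate}
  \item The section $q(\xi^0)$ vanishes along $E$ if and only if
    $q(a)=0$.
  \item If $q$ vanishes to order at least $2$ at $a$, then $q(\xi^0)$
    vanishes to order at least $2$ along $E$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The line bundles in a basis of $E^\perp$ are pulled back from
  $S_{r-1}$, so they are trivial on a neighbourhood of $E$. Trivialize
  them there. This turns all sections with class in $E^\perp$ into
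  regular functions near $E$, compatibly with sums and products.

  For $F\in\NN(E)_0$, let $f_F$ be the function obtained from $\xi_F$.
  It has a constant value $a_F$ on the complete curve $E$, and
  $a_F\ne0$ because $F\cap E=\emptyset$. The section $q(\xi^0)$ becomes
  $q(f)$, and each $f_F-a_F$ vanishes along $E$. Both claims follow from
  the Taylor expansion of $q$ at $a$.
\end{proof}

\section{Homogeneous spaces}\label{sec:homogeneous}

We recall the basic properties of $\varrho_r$ (see
\cite[Section~2 and Section~3]{BP} and \cite[VIII.7.3]{Bou}). The weight
lattice of $G_r$ is $\Pic(S_r)/\ZZ K_r$, where a class $D$ takes the
value $-(D,\alpha)$ on the coroot of $\alpha$. The representation
$\varrho_r$ is irreducible. Its weights are the classes of the
$(-1)$-curves; they have multiplicity one and form one orbit under the
Weyl group. In particular, the irreducible closed cone $H_r$ contains
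every $v_F$. We have $(F,\alpha)\in\{-1,0,1\}$ for all roots $\alpha$,
and the root spaces act by
\begin{equation}\label{eq:roots}
  \fg_\alpha v_F=
  \begin{cases}
    \KK v_{F+\alpha} & \text{if $(F,\alpha)=1$,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

For our fixed curve $E$, put
\[V_k:=\bigoplus_{F\in\NN(E)_k}\KK v_F,\qquad
\fn_E:=\bigoplus_{(E,\alpha)=1}\fg_\alpha
=\bigoplus_{F\in\NN(E)_0}\fg_{F-E}.\]
Then $V_{-1}=\KK v_E$ and $\fn_EV_k\subset V_{k+1}$. The Lie algebra
$\fn_E$ is commutative, because no root has $(E,\alpha)=2$. By
\eqref{eq:roots}, the map $X\mapsto Xv_E$ is an isomorphism
$\fn_E\to V_0$. We denote its inverse by $y\mapsto X_y$.

\begin{definition}\label{def:p}
  For $F\in\NN(E)_k$ with $k\in\{1,2\}$, and for $y\in V_0$, let
  $p_F(y)$ be the coefficient of $v_F$ in $X_y^{k+1}v_E/(k+1)!$.
\end{definition}

Thus $p_F$ is a form of degree $k+1$. A monomial
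$y_{F_0}\cdots y_{F_k}$ can occur in it only if $E+\sum_i(F_i-E)=F$, so
$p_F$ is homogeneous of degree $F+kE$ for the $\Pic(S_r)$-grading.

\begin{lemma}\label{lem:cell}
  The points $x\in H_r$ with $x_E\ne0$ are the vectors $t\exp(X)v_E$
  with $t\in\KK^*$ and $X\in\fn_E$. Equivalently, a point $x$ with
  $x_E\ne0$ lies in $H_r$ if and only if
  \begin{equation}\label{eq:cell}
    x_E^k\,x_F=p_F(x^0)\qquad
    \text{for all $k\in\{1,2\}$ and $F\in\NN(E)_k$.}
  \end{equation}
  In particular, $x\mapsto(x_E,x^0)$ is an isomorphism from
  $H_r\cap\{x_E\ne0\}$ to $\KK^*\times\AA^{N_{r-1}}$.
\end{lemma}

\begin{proof}
  Choose a Borel subgroup for which $v_E$ is the highest weight vector,
  and let $B^-$ be the opposite one. By \eqref{eq:roots}, $\fn_E$ is the
  nilradical of the parabolic subalgebra opposite to the stabilizer of
  $\KK v_E$. By the Bruhat decomposition \cite[\S14]{Bor}, $G_r/P_r$ is
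  the union of the $B^-$-orbits of the points $[v_F]$, and the orbit of
  $[v_E]$ is $\exp(\fn_E)[v_E]$. Since $B^-$ does not raise weights,
  $x_E$ vanishes on all other orbits. This proves the first claim.

  The point $x=t\exp(X_y)v_E$ has the coordinates $x_E=t$, $x^0=ty$ and
  $x_F=t\,p_F(y)=t^{-k}p_F(x^0)$, which gives \eqref{eq:cell}.
\end{proof}

The root subgroups of $R_{r-1}=R_r\cap E^\perp$ generate a copy of
$G_{r-1}$ in $G_r$. It fixes $v_E$ and normalizes $\fn_E$. Comparing
weights, we see that it acts on $V_0$ by $\varrho_{r-1}$. We therefore
regard $H_{r-1}$ as a subvariety of $V_0$.

The next lemma is due to Serganova and Skorobogatov \cite{SS07}. We
include a proof, which follows \cite[Lemma~1.2]{SS11} and
\cite[Section~1]{Zhg}.

\begin{lemma}\label{lem:small}
  A point $y\in V_0$ lies in $H_{r-1}$ if and only if $p_F(y)=0$ for all
  $F\in\NN(E)_1$. In this case, $p_F$ vanishes to order at least $2$ at
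  $y$ for $F\in\NN(E)_2$.
\end{lemma}

\begin{proof}
  The equations say that $X_y^2v_E=0$. This condition is invariant under
  $G_{r-1}$ and under scalars. It holds for $y=v_F$ with $F\in\NN(E)_0$,
  since $\fg_{F-E}v_F=0$ by \eqref{eq:roots}. Hence it holds on
  $H_{r-1}$.

  Conversely, let $y\ne0$ and $X_y^2v_E=0$. Then
  $tv_E+y=t\exp(X_y/t)v_E$ lies in $H_r$ for all $t\ne0$, and so
  $y\in H_r$. Choose $F\in\NN(E)_0$ with $y_F\ne0$. By
  Lemma~\ref{lem:cell} for the curve $F$, we have $y=y_F\exp(X)v_F$ with
  $X\in\fn_F$. For $F'\in\NN(F)_0$, the component of $X$ in $\fg_{F'-F}$
  is non-zero only if $y_{F'}\ne0$. In that case $F'\in\NN(E)_0$, so
  $F'-F\in R_{r-1}$. Thus $\exp(X)\in G_{r-1}$ and $y\in H_{r-1}$.

  Finally, if $X_y^2v_E=0$, then the commutativity of $\fn_E$ gives
  \[X_{y+z}^3v_E=3X_yX_z^2v_E+X_z^3v_E\qquad(z\in V_0),\]
  which has no constant or linear term in $z$.
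\end{proof}

\section{Rescalings}\label{sec:rescalings}

From now on, let $r\in\{6,7\}$.

\begin{definition}
  Let $Z$ be the closed subset
  \[Z:=\{c\in\AA^{N_r}\mid cx\in H_r\text{ for all }x\in\AA(S_r)\}\]
  of $\AA^{N_r}$, with its reduced structure. For a $(-1)$-curve $E$,
  let $Z_E\subset Z$ be the open subset where $c_E\ne0$.
\end{definition}

The good rescalings are the points of $\bigcap_EZ_E$. We first determine
a single $Z_E$, keeping the notation of the previous sections.

\begin{proposition}\label{prop:chart}
  Let $E$ be a $(-1)$-curve, and let $a$ be as in
  Lemma~\ref{lem:vanishing}. Then $c\mapsto(c_E,c^0a)$ is an isomorphism
  \[Z_E\cong\KK^*\times H_{r-1}.\]
\end{proposition}

\begin{proof}
  Let $c\in\AA^{N_r}$ with $c_E\ne0$. As $\Cox(S_r)$ is a domain, the
  points with $x_E\ne0$ are dense in $\AA(S_r)$. By
  Lemma~\ref{lem:cell}, we therefore have $c\in Z$ if and only if
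  \begin{equation}\label{eq:key}
    c_E^k\,c_F\cdot\xi_E^k\,\xi_F=p_F(c^0\xi^0)
  \end{equation}
  holds in $\Cox(S_r)$ for all $k\in\{1,2\}$ and $F\in\NN(E)_k$.

  Fix $c_E$ and $c^0$. Then \eqref{eq:key} is one equation for each
  remaining factor $c_F$, and both of its sides are sections of
  $\OO(F+kE)$. Since $H^0(S_r,\OO(F))=\KK\xi_F$, such a section is a
  scalar multiple of $\xi_E^k\xi_F$ exactly when it is divisible by
  $\xi_E^k$. So \eqref{eq:key} has a solution $c_F\in\KK$ if and only if
  $p_F(c^0\xi^0)$ vanishes to order at least $k$ along $E$.

  We apply Lemma~\ref{lem:vanishing} to $q(y)=p_F(c^0y)$. The equations
  with $k=1$ are solvable if and only if $p_F(c^0a)=0$ for all
  $F\in\NN(E)_1$. By Lemma~\ref{lem:small}, this means that
  $c^0a\in H_{r-1}$. The equation with $k=2$, if there is one, is then
  solvable as well, by the second statements of
  Lemma~\ref{lem:small} and Lemma~\ref{lem:vanishing}.

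  The solutions are unique. If $\ell_F$ is a linear form on
  $H^0(S_r,\OO(F+kE))$ with $\ell_F(\xi_E^k\xi_F)=1$, they are given by
  \begin{equation}\label{eq:solution}
    c_F=c_E^{-k}\,\ell_F\bigl(p_F(c^0\xi^0)\bigr).
  \end{equation}
  Since all entries of $a$ are non-zero, this defines a morphism
  $\KK^*\times H_{r-1}\to Z_E$ inverse to the given one.
\end{proof}

\section{Degrees 3 and 2}\label{sec:degrees}

It remains to show that the factors \eqref{eq:solution} are not
identically zero on $Z_E$. For this we let $E$ vary.

\begin{lemma}\label{lem:overlap}
  All the sets $Z_E$ have the same closure in $Z$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:chart}, each $Z_E$ is an irreducible open
  subset of $Z$. If $E$ and $F$ are disjoint, the point of $Z_E$
  corresponding to $(1,v_F)\in\KK^*\times H_{r-1}$ has $c_F\ne0$. Hence
  the open set $Z_E\cap Z_F$ is non-empty. It is dense in both $Z_E$ and
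  $Z_F$, so these have the same closure.

  Now consider the graph whose vertices are the $(-1)$-curves, two of
  them being joined if they are disjoint. In \eqref{eq:roots}, the
  curves $F$ and $F+\alpha$ are disjoint. So the vectors $v_F$ belonging
  to one connected component span a subrepresentation of $\varrho_r$. As
  $\varrho_r$ is irreducible, the graph is connected, and the lemma
  follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:overlap}, the finitely many $Z_E$ are non-empty open
  subsets of one irreducible variety. The set $\bigcap_EZ_E$ of good
  rescalings is therefore non-empty, and it is open and dense in
  $Z_{E_1}\cap Z_{E_2}$. Proposition~\ref{prop:chart} for $E_1$,
  followed by Lemma~\ref{lem:cell} for the curve $E_2$ on $S_{r-1}$,
  gives
  \[Z_{E_1}\cap Z_{E_2}
  \cong\KK^*\times\bigl(H_{r-1}\cap\{y_{E_2}\ne0\}\bigr)
  \cong\KK^*\times\KK^*\times\AA^{N_{r-2}}.\]
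  The coordinates on the right are $c_{E_1}$, $a_{E_2}c_{E_2}$ and
  $a_Fc_F$ for the curves $F$ disjoint from $E_1$ and $E_2$. The entries
  of $a$ are non-zero constants, so the theorem is proved.
\end{proof}

\begin{remark}
  The argument also applies to $r=5$, since Lemma~\ref{lem:cell} holds
  for $r=4$ with the same proof. With $N_3=6$, it gives an $8$-parameter
  family of good rescalings for a Del Pezzo surface of degree $4$, in
  agreement with \cite{Pop} and \cite[Lemma~2.2]{SS10}.
\end{remark}

\end{document}
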